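\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cover}{\textsc{Cover}}
\newcommand{\up}[1]{\left\lceil #1\right\rceil_2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{Distributed Euclidean Clustering by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points of $[\Delta]^d$ are split among $s$ sites. Cohen-Addad, Wang, Woodruff, and Zhou showed that a $(1+\eps)$-strong coreset for $(k,z)$-clustering can be built with $\tO\big(sk+dk\log(n\Delta)+\frac{dk}{\min(\eps^4,\eps^{2+z})}\big)$ bits of communication in the coordinator model, and with $s\log(n\Delta)$ in place of $sk$ in the blackboard model. We give a short proof of both bounds with a single protocol. Its main step draws $4k$ points uniformly from the sites' local centers, ignoring their weights, and discards the local centers that the sample serves cheaply. The proof includes the offline sampling theorem that it needs, and the only outside result it uses is Bernstein's inequality. In the blackboard model it also improves the term $s\log(n\Delta)$ to $s$.
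\end{abstract}

\section{Introduction}
Euclidean $(k,z)$-clustering asks for a set $C\subset\R^d$ of at most $k$ centers that minimizes
\[
\cost(X,C)=\sum_{x\in X}\dist(x,C)^z
\]
for a given set $X$ of $n$ points. The choice $z=1$ gives $k$-median and $z=2$ gives $k$-means. A strong coreset is a small weighted set whose cost is close to that of $X$ for every $C$, so it can stand in for $X$ in any clustering algorithm. Coresets of size $\tO(k/\min(\eps^4,\eps^{2+z}))$ were constructed in \cite{CSS21}, and the optimal size is now known up to logarithmic factors for all $k$ and $\eps$ \cite{HHLX26}.

In the distributed setting, $X\subset[\Delta]^d$ is the union of sets $X_1,\ldots,X_s$ held by $s$ sites, and the resource to be minimized is the number of bits exchanged. Having every site send its own coreset multiplies $s$, the coreset size, and the $d\log\Delta$ bits needed to write a point. Following earlier protocols \cite{BEL13,CSWZ16}, Cohen-Addad, Wang, Woodruff, and Zhou \cite{CWWZ26} showed that these costs can be separated. Their proof uses a different protocol for each of two communication models, and each protocol has several layers. Our purpose is to prove their theorems more simply.

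\subsection{Our Contributions}

\paragraph{The coordinator model.}
Here each site has a private channel to a coordinator, who must output the coreset. All randomness is private, and communication is measured in the worst case. The following is Theorem~1.1 of \cite{CWWZ26}.

\begin{theorem}[Clustering in the coordinator model]\label{thm:coord}
Fix $z\ge1$. For every $\eps\in(0,1)$, there is a protocol in the coordinator model that outputs a $(1+\eps)$-strong coreset for $(k,z)$-clustering with probability at least $0.99$, and communicates
\[
\tO\left(sk+dk\log(n\Delta)+\frac{dk}{\min(\eps^4,\eps^{2+z})}\right)\text{ bits.}
\]
\end{theorem}

\paragraph{The blackboard model.}
Here every message is seen by all sites and is paid for once. The coreset must be readable from the board at the end. The following strengthens Theorem~1.2 of \cite{CWWZ26}; see Figure~\ref{fig:bounds}.

\begin{theorem}[Clustering in the blackboard model]\label{thm:board}
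Fix $z\ge1$. For every $\eps\in(0,1)$, there is a protocol in the blackboard model that outputs a $(1+\eps)$-strong coreset for $(k,z)$-clustering with probability at least $0.99$, and communicates
\[
\tO\left(s+dk\log(n\Delta)+\frac{dk}{\min(\eps^4,\eps^{2+z})}\right)\text{ bits.}
\]
\end{theorem}

\begin{figure}[!htb]
\centering
\begin{tabular}{|l|c|c|}\hline
 & Coordinator model & Blackboard model\\\hline\hline
\cite{CWWZ26} & $sk+F$ & $s\log(n\Delta)+F$\\\hline
This paper & $sk+F$ & $s+F$\\\hline
\end{tabular}
\caption{Bits of communication, where $F=dk\log(n\Delta)+dk/\min(\eps^4,\eps^{2+z})$. Each entry omits factors polylogarithmic in that entry.}
\label{fig:bounds}
\end{figure}

Both theorems concern total communication. We do not optimize local running time or the number of blackboard rounds, and we do not address the sharper bound for $k$-median that \cite{CWWZ26} mention in passing.

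\paragraph{Techniques and earlier work.}
We keep the outline of \cite{CWWZ26}: find a bicriteria solution, sample by sensitivity, and encode each sample relative to a center. What changes is how each step is carried out. The tools we substitute are known, and our contribution is the way they fit together.

Clustering a union of weighted local centers goes back to \cite{GMMMO03}. Repeatedly sampling and discarding well-served points is the method of \cite{MP04}; the variant closest to ours, which halves the number of cost functions whatever their magnitudes, is that of \cite{FFSS07,FL11}. Our proximity test follows \cite{KOR00}, with the hash function of \cite{DIIM04} and the argument of \cite{New91} to avoid shared randomness. Estimating a sum from exponential random variables is due to Cohen \cite{Coh97}. Our encoding is the modulo quantizer used in distributed mean estimation \cite{DGMAA21,MJST20}.

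The sample size in our offline theorem is that of \cite{CSS21}, and its proof uses the idea from \cite{FL11,CSS21} of subtracting a reference cost within each cluster. Its net combines the nearest-point reduction used for terminal embeddings \cite{NN19} with a perceptron-style covering argument as in \cite{Zha02}. Applying a coreset bound twice to shrink its dependence on $n$ is the idea behind iterative size reduction \cite{BJKW21}.

\section{Preliminaries}
The exponent $z\ge1$ is fixed, and hidden constants depend only on $z$. All parties know $n,\Delta\ge2$ and $s,d,k,\eps$. Logarithms are in base two. Put
\[
q=\max(2,z),\qquad L=\log\frac{sdk\log(n\Delta)}{\eps},
\]
so that $1/\min(\eps^4,\eps^{2+z})=\eps^{-2-q}$. We write $\tO(f)$ for $f\cdot L^{O(1)}$. For the two bounds in Theorems~\ref{thm:coord} and~\ref{thm:board} we have $L=O(\log f)$, so this agrees with the convention $\tO(f)=f\cdot\mathrm{polylog}(f)$ of \cite{CWWZ26}.

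Sets of points may contain repetitions. For a set $P$ with weights $w$, let $\cost(P,C)=\sum_{x\in P}w(x)\dist(x,C)^z$. A \emph{center set} is a nonempty set of at most $k$ points of $\R^d$. We use the convention $0/0=0$.

Let $\up{t}$ be the least power of two that is at least $t$, allowing negative exponents, and let $\up{0}=0$. A power of two is transmitted by its exponent. Every exponent we send has absolute value $O(\log(sdkn\Delta))$ and so takes $O(L)$ bits.

\begin{definition}[Coreset]
A set $P'\subset\R^d$ with positive weights is a \emph{$(1+\eps)$-strong coreset} for $P$ if $|\cost(P',C)-\cost(P,C)|\le\eps\cost(P,C)$ for every center set $C$.
\end{definition}

We use $(t+t')^z\le2^z(t^z+t'^z)$ freely. The next two facts follow from the mean value theorem and the triangle inequality, respectively.

\begin{fact}\label{fact:power}
If $t,t'\ge0$ and $|t-t'|\le h$, then $|t^z-t'^z|\le zh(t+h)^{z-1}$. In particular, if $\eta\le1$, $\tau\ge0$, and $|t-t'|=O(\eta)(t+\tau)$, then $|t^z-t'^z|=O(\eta)(t^z+\tau^z)$.
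\end{fact}

\begin{fact}\label{fact:two}
If $\|y-c\|\le\|x-c\|$, then $\|x-y\|\le2\|x-c\|$. Hence moving each center of $C$ to a nearest point of $P$ multiplies $\cost(P,C)$ by at most $2^z$.
\end{fact}

\begin{theorem}[Bernstein's inequality]\label{thm:bernstein}
Let $Y_1,Y_2,\ldots$ be finitely many independent random variables with mean zero, $|Y_i|\le M$, and $\sum_i\E Y_i^2\le V$. For every $t>0$,
\[
\Pr\Big[\Big|\sum_iY_i\Big|>t\Big]\le2\exp\left(-\tfrac14\min\{t^2/V,\;t/M\}\right).
\]
\end{theorem}

In particular, the average of $j$ independent random bits is within $0.04$ of its mean except with probability $2e^{-\Omega(j)}$.

\paragraph{Sensitivity sampling.}
We assign each point to an \emph{anchor}. The following theorem allows any assignment, and any probabilities above a stated threshold. It is proved in Appendix~\ref{app:sampling}.

\begin{theorem}\label{thm:sampling}
Let $P\subset[\Delta]^d$ consist of $N$ points with positive integer weights $w$ of total $W$. Let $a:P\to A$ be any map to a set $A\subset[\Delta]^d$, let $W_a$ be the weight mapped to $a\in A$, and let $R\ge\sum_xw(x)\|x-a(x)\|^z$. For $\eta\in(0,1)$, put $T=4Wd\Delta/\eta$ and let $m\ge c_zk\eta^{-2-q}\log(N\log T)$, where $c_z$ is a large enough constant. Form $\widehat P$ by keeping each $x$ independently with some probability
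\begin{equation}\label{eq:prob}
p(x)\ge\min\left\{1,\;m\,w(x)\left(\frac1{kW_{a(x)}}+\frac{\|x-a(x)\|^z}{R}\right)\right\}
\end{equation}
and giving it weight $w(x)/p(x)$. With probability at least $0.999$, the total weight of $\widehat P$ is at most $2W$, and every center set $C$ satisfies
\begin{equation}\label{eq:error}
|\cost(\widehat P,C)-\cost(P,C)|=O(\eta)\big(\cost(P,C)+R\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:local}
Each $X_i$ has a $(1+\eps/3)$-strong coreset $P_i\subseteq X_i$ with $2^{O(L)}$ points, weights in $\{1,2,4,\ldots\}$, and total weight at most $2|X_i|$.
\end{corollary}
\begin{proof}
Let $A$ be a center set of least cost among subsets of $X_i$, map each point to a nearest anchor, and let $R=\cost(X_i,A)$. By Fact~\ref{fact:two}, $R\le2^z\cost(X_i,C)$ for every $C$. Apply Theorem~\ref{thm:sampling} with $\eta$ a small constant times $\eps$, with the least permitted $m$, and with $p(x)$ the right side of \eqref{eq:prob} rounded up to a power of two. The expected size is at most $4m=2^{O(L)}$. By Markov's inequality, some outcome satisfies the theorem and has at most $8m$ points.
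\end{proof}

\paragraph{Efficient encoding.}
A sender need not know an anchor in order to encode a point relative to it.

\begin{lemma}\label{lem:encode}
Suppose that a sender holds $x\in\R^d$, a receiver holds $a\in\R^d$, and both know $r\ge\|x-a\|$. For $\eta\in(0,1)$, a message of $O(d\log(2d/\eta))$ bits lets the receiver compute $x'$ with $\|x-x'\|\le\eta r$.
\end{lemma}
\begin{proof}
If $r=0$, take $x'=a$. Otherwise let $\gamma=\eta r/d$ and $Q=\lceil5d/\eta\rceil$, and send $\lfloor x_j/\gamma\rfloor\bmod Q$ for each coordinate $j$. The integer $\lfloor x_j/\gamma\rfloor$ is within $d/\eta+1<Q/2$ of $a_j/\gamma$, so the receiver recovers it. Set $x'_j=\gamma\lfloor x_j/\gamma\rfloor$.
\end{proof}

\section{Technical Overview}

\paragraph{The previous approach.}
The protocols of \cite{CWWZ26} find a constant-factor bicriteria solution by adaptive sampling \cite{ADK09}. That method picks $O(k)$ centers one after another, and each pick changes the distribution at every site. Much of their work goes into tracking these changes. On the blackboard they use lazy updates, with an $L_1$ sampling test and batches of doubling size to save rounds. In the coordinator model they use a derandomized Johnson--Lindenstrauss map, followed by two binary searches per coordinate built on a protocol for comparing integers. For the final sample they appeal to the proof in \cite{BCPSS24}, arguing that it tolerates approximate probabilities and approximate assignments.

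\paragraph{Halving without weights.}
We avoid tracking any distribution of costs. The notation $\tO$ absorbs powers of $L$, so it is enough to find $O(kL)$ anchors of cost $O(L)\cdot\OPT$. We reduce each site to $k$ weighted centers and repeatedly halve the \emph{number} of these that remain unserved. This takes $O(L)$ rounds.

It is observed in \cite{CWWZ26} that the weighted version of \cite{MP04} needs a number of rounds logarithmic in the total weight, which is too many. We escape this by sampling uniformly. If the sample contains a point that is at least as close as $b$ to the optimal center of $b$, then it serves $b$ at no more than $2^z$ times its optimal cost. The weight of $b$ plays no role in this statement, and a uniform sample of size $4k$ makes it apply to three quarters of the points in expectation.

\paragraph{One protocol for both models.}
In a round, each local center needs only to know whether some sampled point lies within one prescribed radius. On the blackboard this costs nothing. In the coordinator model it costs a few hashed bits. Afterwards, every point has the name of an anchor and an upper bound on its distance to that anchor. Together with rough cluster weights, this is all that Theorem~\ref{thm:sampling} and Lemma~\ref{lem:encode} require.

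\section{Distributed Clustering in the Blackboard Model}\label{sec:board}
We let the first site act as a coordinator, so that the protocol carries over to Section~\ref{sec:coord}. Each site begins by replacing $X_i$ with the coreset $P_i$ of Corollary~\ref{cor:local}. Let $P=\bigcup_iP_i$, with weights $w$. Then $P$ is a $(1+\eps/3)$-strong coreset for $X$ with $2^{O(L)}$ points and total weight at most $2n$. Let $C^*$ be an optimal center set for $P$, and let $\OPT=\cost(P,C^*)$.

\subsection{Bicriteria Algorithm}
Each site with $P_i\neq\emptyset$ chooses a center set $B_i\subseteq P_i$ of least cost on $P_i$, and assigns each $x\in P_i$ to a nearest $b(x)\in B_i$. Let $v(b)$ be the weight assigned to $b$, and drop any $b$ with $v(b)=0$. The union $B=\bigcup_iB_i$ has at most $sk$ points. By Fact~\ref{fact:two} and the triangle inequality,
\begin{equation}\label{eq:local}
\sum_{x\in P}w(x)\|x-b(x)\|^z\le2^z\OPT,
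\qquad
\Gamma:=\sum_{b\in B}v(b)\dist(b,C^*)^z=O(\OPT).
\end{equation}

The sites will use the sampled points only through the following operation.

\begin{definition}[Proximity query]\label{def:query}
The coordinator holds $S\subset[\Delta]^d$. A site holds $b\in[\Delta]^d$ and a power of two $\rho$. A \emph{correct answer} to the query $(b,\rho)$ is either the index of some $a\in S$ with $\|b-a\|<\rho$, or the symbol $\bot$. The answer $\bot$ is allowed only if $\dist(b,S)>\rho/10$.
\end{definition}

When $S$ is on the blackboard, each site answers its own queries. Algorithm~\ref{alg:cover} takes a guess $\Lambda$ for the cost and runs for at most $\ell$ rounds, where $\ell$ is fixed below.

\begin{algorithm}[!htb]
\caption{$\Cover(\Lambda)$}\label{alg:cover}
\begin{algorithmic}[1]
\STATE $U\gets B$
\FOR{$\ell$ rounds, stopping early if $U=\emptyset$}
\STATE The sites report $|U\cap B_i|$, and the coordinator announces $u=|U|$.
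\STATE The coordinator obtains a set $S$ of $4k$ independent uniform points of $U$. For each draw it names site $i$ with probability $|U\cap B_i|/u$, and that site sends a uniform point of $U\cap B_i$.
\FOR{each $b\in U$}
\STATE Let $\rho$ be the largest power of two with $v(b)\rho^z\le\Lambda/u$, and make the query $(b,\rho)$.
\STATE If the answer is $a\in S$, remove $b$ from $U$ and set $a(b)=a$. Set $r(b)=\rho$ if $\rho>1$, and $r(b)=0$ otherwise.
\ENDFOR
\ENDFOR
\STATE The sites report whether $U\cap B_i=\emptyset$. The run \emph{succeeds} if $U=\emptyset$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cover}
Suppose that all queries are answered correctly.
\begin{enumerate}
\item[(i)] If $\Cover(\Lambda)$ succeeds, then $\|b-a(b)\|\le r(b)$ for all $b\in B$, and $\sum_bv(b)r(b)^z\le\ell\Lambda$. If moreover $\Lambda=1$, this sum is zero.
\item[(ii)] If $\Lambda\ge4\cdot40^z\Gamma$, then $\Cover(\Lambda)$ fails with probability at most $sk2^{-\ell}$.
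\end{enumerate}
\end{lemma}
\begin{proof}
(i) A removed point has $\|b-a(b)\|<\rho$. Both are grid points, so they coincide if $\rho\le1$. Each round adds at most $u\cdot\Lambda/u$ to the sum. If $\Lambda=1$, then $\rho\le1$ always.

(ii) Fix a round. Split $U$ into at most $k$ lists according to the nearest center of $C^*$, and sort each list by increasing distance to its center. Call $b$ \emph{missed} if $S$ contains neither $b$ nor an earlier point of its list. The $j$th point of a list is missed with probability $(1-j/u)^{4k}\le e^{-4kj/u}$. The expected number of missed points is therefore at most
\[
k\sum_{j\ge1}e^{-4kj/u}\le u/4.
\]
Call $b$ \emph{expensive} if $v(b)\dist(b,C^*)^z>4\Gamma/u$. At most $u/4$ points are expensive. If $b$ is neither missed nor expensive, then Fact~\ref{fact:two} and the maximality of $\rho$ give
\[
v(b)\dist(b,S)^z\le2^z\cdot\frac{4\Gamma}u\le20^{-z}\cdot\frac\Lambda u<v(b)\left(\frac{\rho}{10}\right)^z,
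\]
so $b$ is removed. Thus each round at least halves $\E|U|$, and at the end $\Pr[U\ne\emptyset]\le\E|U|\le sk2^{-\ell}$.
\end{proof}

\begin{lemma}\label{lem:bicriteria}
There is a protocol with $O(L^2)$ rounds of Algorithm~\ref{alg:cover} in total that achieves the following with probability at least $0.999$, provided that all queries are answered correctly. The coordinator holds a set $A\subset[\Delta]^d$ of $O(kL)$ anchors. For each $x\in P$, its site knows the index of an anchor $a(x)$ and a radius $r(x)$, zero or a power of two, such that
\[
\|x-a(x)\|\le r(x)\qquad\text{and}\qquad\sum_{x\in P}w(x)r(x)^z=O(L)\cdot\OPT.
\]
On the blackboard, the protocol uses $\tO(s+dk\log\Delta)$ bits.
\end{lemma}
\begin{proof}
Since $\Gamma=O(n(d\Delta)^z)$, we can fix $J=O(\log(nd\Delta))$ with $2^J\ge4\cdot40^z\Gamma$. Run $\Cover(1)$, and keep this run if it succeeds. Otherwise run $\Cover(2^J)$, and abort if it fails. Then do a binary search on the exponent, maintaining a lower guess that failed and an upper guess that succeeded. The search ends with a successful run for some $\Lambda$ and a failed run for $\Lambda/2$. Keep the successful one.

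There are $O(\log J)=O(L)$ runs. By Lemma~\ref{lem:cover}(ii), for a suitable $\ell=O(L)$, with probability $0.999$ no run with a guess of at least $4\cdot40^z\Gamma$ fails. In that case we keep either the run with $\Lambda=1$ or a run with $\Lambda<8\cdot40^z\Gamma$. Either way, Lemma~\ref{lem:cover}(i) gives $\sum_bv(b)r(b)^z=O(L)\cdot\Gamma$.

Let $A$ consist of the at most $4k\ell$ points drawn in the run we keep. For $x\in P$, set
\[
a(x)=a(b(x)),\qquad r(x)=\up{\|x-b(x)\|+r(b(x))}.
\]
The two guarantees follow from the triangle inequality and \eqref{eq:local}. Each round costs $\tO(s)$ bits for the counts and $\tO(dk\log\Delta)$ bits for $S$.
\end{proof}

\subsection{$(1+\eps)$-Coreset Construction}
Let $W_a$ be the total weight of the points with anchor $a$. The sampling probabilities need these weights up to a constant factor.

\begin{lemma}\label{lem:weights}
Using $\tO(s+k\log n)$ bits on the blackboard, the sites can compute numbers $\widetilde W_a$ such that, with probability at least $0.999$, $W_a/128\le\widetilde W_a\le W_a$ whenever $W_a>0$.
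\end{lemma}
\begin{proof}
Let $W_{a,i}$ be the share of $W_a$ held by site $i$. The site draws a standard exponential random variable $E_{a,i}$ and forms the value $W_{a,i}/E_{a,i}$. Since
\[
\Pr\Big[\max_iW_{a,i}/E_{a,i}\le t\Big]=e^{-W_a/t},
\]
the maximum lies in $[W_a/8,8W_a]$ with probability $e^{-1/8}-e^{-8}>0.88$. Each site clamps its value to $[1,16n]$ and rounds it up to a power of two. As $1\le W_a\le2n$, the maximum now lies in $[W_a/8,16W_a]$ with probability at least $0.88$. Repeat this $O(L)$ times independently, and let $\widetilde W_a$ be the median of the maxima divided by $16$. Theorem~\ref{thm:bernstein} and a union bound over $A$ give the accuracy.

To compute all the maxima, the sites speak once each, in order. A site writes only those values that exceed the corresponding maximum so far, followed by an end mark. There are $\tO(k)$ maxima, each increases $O(\log n)$ times, and recording an increase takes $O(L)$ bits.
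\end{proof}

Algorithm~\ref{alg:coreset} is the full protocol. Let $\eta=c\eps/L$ for a small constant $c>0$. Since $|P|=2^{O(L)}$, there is a value $m=\tO(k\eps^{-2-q})$, known to all sites, that meets the requirement of Theorem~\ref{thm:sampling} for $P$ and $\eta$.

\begin{algorithm}[!htb]
\caption{$(1+\eps)$-coreset}\label{alg:coreset}
\begin{algorithmic}[1]
\STATE Compute $A$, $a(\cdot)$, and $r(\cdot)$ by Lemma~\ref{lem:bicriteria}, and the estimates $\widetilde W_a$ by Lemma~\ref{lem:weights}.
\STATE Site $i$ sends $R_i=\up{\sum_{x\in P_i}w(x)r(x)^z}$. The coordinator announces $R=\up{\sum_iR_i}$.
\STATE Each site keeps each of its points $x$ independently with probability
\[
p(x)=\up{\min\left\{1,\;m\,w(x)\left(\frac1{k\widetilde W_{a(x)}}+\frac{r(x)^z}R\right)\right\}}.
\]
\STATE The sites report how many points they kept. Abort if the total exceeds $2000m(128|A|/k+1)$.
\STATE For each kept $x$, its site sends the index of $a(x)$, the radius $r(x)$, the weight $w(x)/p(x)$, and the message of Lemma~\ref{lem:encode}.
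\STATE Output the set $P'$ of decoded points $x'$, with these weights.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:board}]
\emph{Correctness.} Condition on the success of Lemmas~\ref{lem:bicriteria} and~\ref{lem:weights}. Then $\sum_xw(x)r(x)^z\le R=O(L)\cdot\OPT$, and $p(x)$ satisfies \eqref{eq:prob}. Let $\widehat P$ be the weighted set of kept points, with weights $\widehat w=w/p$. Each of the following holds with probability at least $0.999$:
\begin{itemize}
\item the bound \eqref{eq:error} for all $C$, by Theorem~\ref{thm:sampling};
\item step 4 does not abort, by Markov's inequality and $\sum_xp(x)\le2m(128|A|/k+1)$;
\item $\sum_{x\in\widehat P}\widehat w(x)r(x)^z\le1000R$, by Markov's inequality.
\end{itemize}
Assume all three. Decoding moves $x$ by at most $\eta r(x)$, so Fact~\ref{fact:power} gives $|\cost(P',C)-\cost(\widehat P,C)|=O(\eta)(\cost(\widehat P,C)+R)$. Together with \eqref{eq:error}, for every center set $C$,
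\[
|\cost(P',C)-\cost(P,C)|=O(\eta)\big(\cost(P,C)+R\big)=O(\eta L)\cost(P,C).
\]
For small $c$ this is at most $(\eps/3)\cost(P,C)$. Since $P$ is a $(1+\eps/3)$-strong coreset for $X$, the output is a $(1+\eps)$-strong coreset for $X$. The total failure probability is at most $0.005$.

\emph{Communication.} Step 1 uses $\tO(s+dk\log(n\Delta))$ bits, and steps 2 and 4 use $\tO(s)$. Step 5 sends $\tO(m)$ points. Each takes $\tO(d)$ bits, because its radius is zero or a power of two and its weight is a power of two. The total is $\tO(s+dk\log(n\Delta)+dk\eps^{-2-q})$ on every execution. As $A$ is on the board, anyone can decode $P'$.
\end{proof}

\section{Distributed Clustering in the Coordinator Model}\label{sec:coord}
The sites can no longer see the sampled points, so we need a way to answer proximity queries.

\begin{lemma}\label{lem:query}
Once both parties know $\rho$, a proximity query can be answered correctly with probability at least $1-\delta$, using private randomness and $O(\log(2|S|/\delta)\log(2d\log\Delta))$ bits.
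\end{lemma}
\begin{proof}
Draw a standard Gaussian vector $g\in\R^d$ and a uniform $\beta\in[0,1)$, and let
\[
h(x)=\lfloor\langle g,x\rangle/\rho+\beta\rfloor\bmod2.
\]
For two points $x,y$, the variable $t=\langle g,x-y\rangle/\rho$ is a centered Gaussian with standard deviation $\sigma=\|x-y\|/\rho$. Given $g$, the two floors differ by $\lfloor t\rfloor$ or $\lfloor t\rfloor+1$, with mean difference $t$. Hence $h(x)\ne h(y)$ with probability $\dist(t,2\mathbb Z)$. This lies between $(1-\cos\pi t)/\pi$ and $|t|$, because $1-\cos\pi t$ is $\pi$-Lipschitz and vanishes on $2\mathbb Z$. Averaging over $g$,
\[
\frac{1-e^{-\pi^2\sigma^2/2}}\pi\le\Pr[h(x)\ne h(y)]\le\sigma.
\]
So this probability is at most $0.1$ if $\|x-y\|\le\rho/10$, and at least $0.3$ if $\|x-y\|\ge\rho$.

The grid has $\Delta^{2d}$ pairs of points. By Theorem~\ref{thm:bernstein} and a union bound, there is a list of $O(d\log\Delta)$ such functions on which every pair disagrees with frequency within $0.04$ of its probability. One list for each $\rho$ is fixed as part of the protocol.

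The site picks $O(\log(2|S|/\delta))$ independent uniform positions in the list, and sends each position with the corresponding bit $h(b)$. The coordinator returns the index of any $a\in S$ that disagrees with at most a fifth of these bits, or $\bot$ if there is none. With probability $1-\delta$, the observed frequency is within $0.04$ of the frequency on the list for every $a\in S$. It is then at most $0.18$ if $\|b-a\|\le\rho/10$ and at least $0.22$ if $\|b-a\|\ge\rho$, so the answer is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}]
Run Algorithm~\ref{alg:coreset}, with the sites' messages sent to the coordinator and the coordinator's announcements sent to each site separately. The points of $S$, and hence of $A$, are never forwarded. Only the coordinator needs them to decode $P'$. Two steps are implemented differently.

First, in Lemma~\ref{lem:weights}, each site sends all of its $\tO(k)$ rounded values and receives all the estimates $\widetilde W_a$. This costs $\tO(sk)$ bits.

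Second, each proximity query is answered by sending $\rho$ and applying Lemma~\ref{lem:query}. There are $O(skL^2)$ queries. Taking $\delta$ to be $0.001$ divided by this bound, each costs $\tO(1)$ bits, and all are correct with probability at least $0.999$.

If every incorrect answer were replaced by a correct one, the analysis of Section~\ref{sec:board} would apply unchanged. This replacement alters the execution with probability at most $0.001$, so the failure probability is at most $0.006$. The announcements of $\Lambda$, $u$, and $R$ cost $\tO(s)$ bits in total, and the other messages are as before. The communication is therefore $\tO(sk+dk\log\Delta+dk\eps^{-2-q})$.
\end{proof}

\appendix
\section{Sensitivity Sampling for $(k,z)$-Clustering}\label{app:sampling}
We prove Theorem~\ref{thm:sampling} by applying Bernstein's inequality to a fixed center set and taking a union bound over one net. We construct the net first.

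\begin{lemma}\label{lem:net}
Let $P\subset\R^d$ have $N$ points, and let $\eta\in(0,1)$ and $T\ge4$. There is a set $\mathcal N\subset\R^d$ with $\log|\mathcal N|=O(\eta^{-2}\log(N\log T))$ such that every $c$ with $\dist(c,P)\le T$ has some $c'\in\mathcal N$ satisfying
\[
\big|\|x-c\|-\|x-c'\|\big|\le15\eta\min\{\|x-c\|,\|x-c'\|\}+1/T\qquad\text{for all }x\in P.
\]
\end{lemma}
\begin{proof}
Include $P$ in $\mathcal N$. This handles every $c$ with $\dist(c,P)\le1/T$. Write any other $c$ as $y+\rho u$, where $y\in P$ is nearest to $c$, $\|u\|=1$, and $1/T<\rho\le T$.

Start with $\bar u=0$. While some unit vector $e=\pm(x-y)/\|x-y\|$ with $x\in P$ has $\langle e,u-\bar u\rangle>\eta$, add $\eta e$ to $\bar u$. Each step lowers $\|u-\bar u\|^2$ by more than $\eta^2$, so there are at most $\eta^{-2}$ steps. At the end,
\[
|\langle x-y,u-\bar u\rangle|\le\eta\|x-y\|\qquad\text{for all }x\in P.
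\]
Give $c$ the label $(y,\lfloor\log_{1+\eta}\rho\rfloor,\bar u)$. There are at most $N\cdot O(\eta^{-1}\log T)\cdot(2N+1)^{1/\eta^2}$ labels. For each label that occurs, put one center with that label in $\mathcal N$.

Suppose that $c=y+\rho u$ and $c'=y+\rho'u'$ have the same label. Fix $x\in P$, and let $t=\|x-c\|$ and $t'=\|x-c'\|$. Then $\rho\le t$ and $\|x-y\|\le2t$, while $|\rho-\rho'|\le\eta\rho$ and $|\langle x-y,u-u'\rangle|\le4\eta t$. Comparing
\[
t^2=\|x-y\|^2-2\rho\langle x-y,u\rangle+\rho^2
\]
with the same expansion of $t'^2$ gives $|t^2-t'^2|\le2(4\eta+2\eta)t^2+3\eta t^2=15\eta t^2$. Hence $|t-t'|\le15\eta t$, and by symmetry $|t-t'|\le15\eta t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $\widehat w(x)$ be the weight of $x$ in $\widehat P$, or zero if $x$ is not kept. Put $\xi_x=\widehat w(x)-w(x)$ and $\delta_x=\|x-a(x)\|$. The $\xi_x$ are independent with mean zero, and $\xi_x=0$ if $p(x)=1$. Thus \eqref{eq:prob} gives, for all $x$,
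\begin{equation}\label{eq:moments}
|\xi_x|\le M_x,\qquad\E\xi_x^2\le w(x)M_x,\qquad\text{where }M_x=\min\left\{\frac{kW_{a(x)}}m,\frac R{m\delta_x^z}\right\}.
\end{equation}
The second term in the minimum is omitted if $\delta_x=0$.

\emph{Cluster weights.} By \eqref{eq:moments}, Theorem~\ref{thm:bernstein}, and a union bound over the at most $N$ anchors in use, we have
\begin{equation}\label{eq:mass}
\Big|\sum_{x:\,a(x)=a}\xi_x\Big|\le\eta W_a\qquad\text{for all }a\in A
\end{equation}
except with probability $2N\exp(-\eta^2m/(4k))\le0.0005$. This implies that $\widehat P$ has total weight at most $2W$.

\emph{A fixed center set.} Given $C$, put
\[
D_x=\dist(a(x),C),\qquad g_x=\dist(x,C)^z-D_x^z,\qquad\Phi_C=\cost(P,C)+R.
\]
Fact~\ref{fact:power} and the inequality $D_x\le\dist(x,C)+\delta_x$ give
\begin{equation}\label{eq:residual}
|g_x|\le z\delta_x(D_x+\delta_x)^{z-1},\qquad\sum_xw(x)(D_x+\delta_x)^z=O(\Phi_C).
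\end{equation}
Call $x$ \emph{near} if $D_x<\delta_x/\eta$, and \emph{far} otherwise. Then
\[
\cost(\widehat P,C)-\cost(P,C)=\sum_x\xi_xD_x^z+\sum_{x\text{ far}}\xi_xg_x+Z_C,\qquad Z_C:=\sum_{x\text{ near}}\xi_xg_x.
\]
Suppose that \eqref{eq:mass} holds. Since $D_x$ depends only on $a(x)$, the first sum has absolute value at most $\eta\sum_xw(x)D_x^z$. A far point has $|g_x|=O(\eta)D_x^z$, so the second has absolute value at most $O(\eta)\sum_x(\widehat w(x)+w(x))D_x^z=O(\eta)\sum_xw(x)D_x^z$. Therefore \eqref{eq:mass} implies, simultaneously for all $C$,
\begin{equation}\label{eq:split}
|\cost(\widehat P,C)-\cost(P,C)|\le O(\eta)\Phi_C+|Z_C|.
\end{equation}

We bound $Z_C$ without conditioning on \eqref{eq:mass}. A near point has $\kappa_x:=(D_x+\delta_x)/\delta_x\in[1,2/\eta]$. By \eqref{eq:moments}, \eqref{eq:residual}, and $R\le\Phi_C$,
\begin{align*}
|\xi_xg_x|&\le\frac{zR}m\,\kappa_x^{z-1}=O\left(\frac{\eta^{1-q}\Phi_C}m\right),\\
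\sum_{x\text{ near}}\E(\xi_xg_x)^2&\le\frac{z^2R}m\sum_{x\text{ near}}w(x)(D_x+\delta_x)^z\kappa_x^{z-2}=O\left(\frac{\eta^{2-q}\Phi_C^2}m\right).
\end{align*}
Theorem~\ref{thm:bernstein} now gives $\Pr[|Z_C|>\eta\Phi_C]\le2\exp(-\Omega(m\eta^q))$.

\emph{All center sets.} Let $\mathcal N$ be the net of Lemma~\ref{lem:net}. It contains at most $|\mathcal N|^k$ center sets, and $m\eta^q\ge c_zk\eta^{-2}\log(N\log T)$. For large $c_z$, a union bound shows that with probability at least $0.999$, both \eqref{eq:mass} and $|Z_{C'}|\le\eta\Phi_{C'}$ hold for all center sets $C'\subseteq\mathcal N$. Assume this event. By \eqref{eq:split}, the desired bound \eqref{eq:error} holds for every such $C'$.

Now let $C$ be arbitrary. We may assume that every center of $C$ is a nearest center for some point of $P$, since deleting the others changes neither cost. If no point is near, then $Z_C=0$ and \eqref{eq:split} proves \eqref{eq:error}.

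Otherwise some $x_0$ is near. Then $\delta_{x_0}>0$, so $R\ge1$, because points and anchors lie on the grid and weights are at least one. Also every $x\in P$ has $\dist(x,C)\le d\Delta+D_{x_0}\le d\Delta+d\Delta/\eta\le T$, so every center of $C$ is within $T$ of $P$. Replace each center by its point of $\mathcal N$ to obtain $C'$. The bound in Lemma~\ref{lem:net} passes to minima over centers, and $1/T\le\eta/W$. Fact~\ref{fact:power} with $\tau=1/W$ therefore gives
\[
|\dist(x,C)^z-\dist(x,C')^z|=O(\eta)\big(\min\{\dist(x,C),\dist(x,C')\}^z+R/W\big)\qquad(x\in P).
\]
Summing with weights $w$ shows that $|\cost(P,C)-\cost(P,C')|=O(\eta)\Phi_C$, and so $\Phi_{C'}=O(\Phi_C)$. By \eqref{eq:error} for $C'$, we get $|\cost(\widehat P,C')-\cost(P,C')|=O(\eta)\Phi_C$, and so $\cost(\widehat P,C')=O(\Phi_C)$. Finally, summing with weights $\widehat w$, whose total is at most $2W$, shows that $|\cost(\widehat P,C)-\cost(\widehat P,C')|=O(\eta)\Phi_C$. Adding these three bounds proves \eqref{eq:error} for $C$.
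\end{proof}

\end{document}
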